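\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[colorlinks=false]{hyperref}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{remark}[subsection]{Remark}

\numberwithin{equation}{section}

\def\cA{{\mathcal A}}
\def\cB{{\mathcal B}}
\def\cC{{\mathcal C}}
\def\cE{{\mathcal E}}
\def\cJ{{\mathcal J}}
\def\cK{{\mathcal K}}
\def\cL{{\mathcal L}}
\def\cN{{\mathcal N}}
\def\cO{{\mathcal O}}
\def\cW{{\mathcal W}}
\def\hW{{\widehat{\mathcal W}}}
\def\Vect{{\mathcal Vect}}
\def\CC{{\mathbb C}}
\def\fa{{\mathfrak a}}
\def\fc{{\mathfrak c}}
\def\fg{{\mathfrak g}}
\def\fk{{\mathfrak k}}
\def\fl{{\mathfrak l}}
\def\fm{{\mathfrak m}}
\def\fp{{\mathfrak p}}
\def\fs{{\mathfrak s}}
\def\fw{{\mathfrak w}}
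\def\fz{{\mathfrak z}}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}

\begin{document}
\pagestyle{plain}

\title{The global sections of chiral de Rham complexes and the Bochner principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a connected complex manifold, the global sections of the chiral de Rham complex are, at every point, the invariants of a transitive Lie algebra of formal vector fields and its isotropy group if and only if no nonzero holomorphic tensor has a zero. For compact complex manifolds whose tangent bundle is polystable of degree zero, K\"ahler or not, these invariants are calculated in terms of the holonomy group and simple Lie algebras of vector fields.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
The chiral de Rham complex $\Omega^{ch}_X$ of Malikov, Schechtman and Vaintrob \cite{MSV} is a sheaf of vertex algebras on a complex manifold $X$, with the holomorphic de Rham complex in conformal weight zero. On a Calabi-Yau manifold its cohomology describes the half-twisted sigma model at large volume \cite{Kap}. Even the vertex algebra $H^0(X,\Omega^{ch}_X)$ is known in few cases. It has been described for projective spaces \cite{MS}, for curves of genus at least two \cite{SX}, and for compact Ricci-flat K\"ahler manifolds. If such a manifold has dimension $d$ and holonomy group $SU(d)$ or $Sp(\frac d2)$, Song \cite{S} proved by harmonic theory that restriction to any point identifies $H^0(X,\Omega^{ch}_X)$ with the invariants of a Lie algebra of Cartan type in a $\beta\gamma-bc$ system. Linshaw and Song \cite{LS} then showed that these invariants are Odake's algebra and the simple $\cN=4$ algebra of central charge $3d$, respectively.

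In this paper we find all complex manifolds on which a theorem of this form holds. One says that $X$ satisfies the \textsl{Bochner principle} if every nonzero holomorphic tensor on $X$ is nowhere zero. We prove (Theorem \ref{thm:global}) that a connected complex manifold satisfies the Bochner principle \textsl{if and only if}, at every point, Taylor expansion identifies $H^0(X,\Omega^{ch}_X)$ with the invariants of a transitive Lie algebra of formal vector fields and its isotropy group in a completed $\beta\gamma-bc$ system. No metric, no compactness and no condition on the canonical bundle $K_X$ is assumed.

We then calculate the invariants when $X$ is compact and $TX$ is polystable of degree zero for a Gauduchon metric, and when $X$ is the regular locus of a compact K\"ahler space with klt singularities and $c_1=0$ (Theorem \ref{thm:reductive}). In these cases $H^0(X,\Omega^{ch}_X)$ has a filtration with
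$$\gr H^0(X,\Omega^{ch}_X)\cong\Big(\cW_+(V_0)\otimes\bigotimes_{i=1}^r\cW(V_i)^{\fl^i}\Big)^H.$$
Here $H$ is the complexified holonomy group, $T_xX=V_0\oplus\cdots\oplus V_r$, and $\fl^i$ is a simple Lie algebra of vector fields on $V_i$. If $K_X$ is trivial, the factors $\cW(V_i)^{\fl^i}$ are Odake algebras and $\cN=4$ algebras. For a compact simply connected manifold with stable tangent bundle of degree zero there are three possibilities (Corollary \ref{cor:stable}): $H^0(X,\Omega^{ch}_X)$ is the $\cN=4$ algebra, Odake's algebra, or the algebra freely generated by two fields $L$ and $G$. Odake's algebra occurs for the non-K\"ahler Calabi-Yau threefolds $\#_k(S^3\times S^3)$ of Clemens and Friedman, and the last algebra occurs for a rational surface.

The calculation has three steps. We first regard sections of $\Omega^{ch}_X$ as functions on the bundle of formal coordinates of Gelfand and Kazhdan \cite{GK}. Under the Bochner principle, a section of a bundle associated with it takes its values in a single orbit. This is Dumitrescu's argument for the local homogeneity of geometric structures \cite[Lemma 3.2]{Du}, which was applied to non-K\"ahler manifolds in \cite{BD}, and it produces our Lie algebra. For the converse, we turn a tensor with a zero into a section of $\Omega_X^{ch}$ by means of the extremal vectors of the $bc$ system. The reduction to highest weight tensors which is used here goes back to Bogomolov \cite{Bo}, and we obtain it from the shortest vector of a moment polytope, as in \cite{Ne}. Finally, we determine the Lie algebra from Cartan's classification and show that all invariants of its associated graded algebra lift. The invariants of the special and Hamiltonian series are taken from \cite{LS}.

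Section \ref{sec:two} fixes notation for the $\beta\gamma-bc$ system. Section \ref{sec:three} treats transitive Lie algebras and their invariants. Section \ref{sec:four} describes the chiral de Rham complex in formal coordinates and constructs sections from tensors. Section \ref{sec:five} attaches a transitive Lie algebra to a manifold. Section \ref{sec:six} contains the theorems on global sections and some examples.

\section{$\beta\gamma-bc$ system}\label{sec:two}
\subsection{$\beta\gamma-bc$ system}
Our conventions on vertex algebras are those of \cite{Kac} and \cite{S}. Let $V$ be a complex vector space with linear coordinates $\gamma^1,\dots,\gamma^d$. The vertex algebra $\cW(V)$ has even generators $\beta^i,\gamma^i$ and odd generators $b^i,c^i$, whose nontrivial OPEs are
$$\beta^i(z)\gamma^j(w)\sim\frac{\delta_{ij}}{z-w},\qquad b^i(z)c^j(w)\sim\frac{\delta_{ij}}{z-w}.$$
Under $GL(V)$, the $\beta^i$ and $b^i$ transform as a basis of $V$, and the $\gamma^i$ and $c^i$ as the dual basis. We have $\cW(V\oplus V')=\cW(V)\otimes\cW(V')$. Let $\cE(V)$ be the subalgebra generated by $b^i,c^i$, and $\cW_+(V)$ the subalgebra generated by $\beta^i,\partial\gamma^i,b^i,c^i$. The negative modes of $\beta^i,\partial\gamma^i,b^i,c^i$ generate a supercommutative algebra $SW(V)$, and
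\begin{equation}\label{eq:free}
\cW(V)=SW(V)\otimes\CC[\gamma^1,\dots,\gamma^d].
\end{equation}
The operators $\beta^i_{(0)}$ act as $\partial/\partial\gamma^i$ on the second factor. Their common kernel is $\cW_+(V)$.

\subsection{Subalgebras of $\cW_+(V)$}
Put
\begin{align*}
Q&=\sum_i:\beta^ic^i:,& L&=\sum_i(:\beta^i\partial\gamma^i:-:b^i\partial c^i:),\\
J&=-\sum_i:b^ic^i:,& G&=\sum_i:b^i\partial\gamma^i:.
\end{align*}
The part of conformal weight $k$, that is, the eigenspace of $L_{(1)}$ for the eigenvalue $k$, is denoted by $[k]$. The odd derivations $Q_{(0)}$ and $G_{(0)}$ satisfy
\begin{equation}\label{eq:susy}
\begin{aligned}
&Q_{(0)}\gamma^i=c^i,&\quad& Q_{(0)}b^i=\beta^i,&\quad& G_{(0)}c^i=\partial\gamma^i,\\
&Q_{(0)}J=-Q,&& G_{(0)}J=G,&& Q_{(0)}G=L.
\end{aligned}
\end{equation}
Let $d\geq2$. To $\omega_0=d\gamma^1\wedge\cdots\wedge d\gamma^d$ and, for even $d$, to $\omega_1=\sum_id\gamma^{2i-1}\wedge d\gamma^{2i}$ we attach
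$$D_0=\,:b^1\cdots b^d:,\quad E_0=\,:c^1\cdots c^d:,\quad D_1=\sum_i:b^{2i-1}b^{2i}:,\quad E_1=\sum_i:c^{2i-1}c^{2i}:.$$
Let $\cA_j(V)$ be generated by $Q,L,J,G,D_j,E_j,Q_{(0)}D_j$ and $G_{(0)}E_j$. Then $\cA_0(V)$ is Odake's algebra and $\cA_1(V)$ is the simple $\cN=4$ algebra of central charge $3d$.

\begin{lemma}\label{lem:generate}
A vertex subalgebra which contains $D_j$ and $E_j$ and is stable under $Q_{(0)}$ and $G_{(0)}$ contains $\cA_j(V)$.
\end{lemma}
\begin{proof}
If $\omega_j$ is a $p$-form, Wick's theorem gives $(D_j)_{(p-2)}E_j=\pm J$. Now apply (\ref{eq:susy}).
\end{proof}

\subsection{Completion}
Give $\gamma^i,c^i$ the \textsl{degree} $1$ and $\beta^i,b^i$ the degree $-1$. The degree is additive under all products. On $\cW(V)[k]$ it is bounded below and has finite dimensional homogeneous parts. Completing each $\cW(V)[k]$ with respect to the degree, we get the vertex algebra
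$$\hW(V)=SW(V)\otimes\CC[[\gamma^1,\dots,\gamma^d]].$$
Let $F^m$ consist of the elements all of whose terms have degree at least $m$. The \textsl{leading term} of an element is its nonzero term of lowest degree. For a subalgebra $\cB\subset\hW(V)$ which is graded by conformal weight, we identify the associated graded algebra $\gr\cB$ with the span of the leading terms. It is a vertex subalgebra of $\cW(V)$.

\section{Transitive Lie algebras and their action on $\beta\gamma-bc$ system}\label{sec:three}
\subsection{Lie algebras of Cartan type}
The polynomial vector fields form the \textsl{general series}
$$\Vect(V)=\bigoplus_{n\geq-1}\Vect_n(V),\qquad\Vect_n(V)=\Sym^{n+1}(V^*)\otimes V.$$
Those preserving $\omega_0$ and $\omega_1$ form the \textsl{special series} $\Vect(V,\omega_0)$ and the \textsl{Hamiltonian series} $\Vect(V,\omega_1)$. For $d=2$ these two coincide, and we count the algebra as Hamiltonian. All three series are simple. For $n\geq-1$, the $\mathfrak{sl}(V)$-module $\Vect_n(V,\omega_0)$ is irreducible of highest weight $\varpi_1+(n+1)\varpi_{d-1}$, and the $\mathfrak{sp}(V)$-module $\Vect_n(V,\omega_1)$ is irreducible of highest weight $(n+2)\varpi_1$. Let $e=\sum\gamma^i\partial/\partial\gamma^i$ be the Euler field. We use the following classification; see \cite{KN}, \cite{SS}.

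\begin{thm}[Cartan]\label{thm:cartan}
Let $\fl\subset\Vect(V)$ be a graded subalgebra such that $\fl_{-1}=V$ is an irreducible $\fl_0$-module and $\fl_1\neq0$. In suitable linear coordinates, $\fl$ is one of the following:
\begin{enumerate}[(a)]
\item $\Vect(V)$;
\item a finite dimensional simple Lie algebra $\fl_{-1}\oplus\fl_0\oplus\fl_1$;
\item $\Vect(V,\omega_j)$ or $\Vect(V,\omega_j)\oplus\CC e$, with $d\geq2$ and $j\in\{0,1\}$.
\end{enumerate}
\end{thm}

We call the special and Hamiltonian series \textsl{unimodular}. In cases (a) and (b) the grading is inner and $e\in\fl_0=[\fl_{-1},\fl_1]$. So in these two cases some element of $\fl_1$ has nonzero divergence.

\begin{lemma}\label{lem:graded}
Let $\fa\subset\Vect(V)$ be a graded subalgebra such that $\fa_{-1}=V$ is a completely reducible $\fa_0$-module. Then
$$V=V_0\oplus V_1\oplus\cdots\oplus V_r,\qquad\fa=V_0+\fa_0+\fl^1+\cdots+\fl^r,$$
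where $V_i\subset\fl^i\subset\Vect(V_i)$, and $\fl^i$ is a simple graded ideal of $\fa$ from the list of Theorem \ref{thm:cartan}. The $\fl^i$ are the simple summands of the ideal generated by $\fa_1$, and $V_0$ is the subspace killed by all $\fl^i_0$.
\end{lemma}
\begin{proof}
Write $V=\bigoplus U_\alpha$ with $U_\alpha$ irreducible. Regard $T\in\fa_n$, $n\geq1$, as a symmetric multilinear map $V^{n+1}\to V$. Fixing $n$ arguments gives an element of $\fa_0$. Hence the value of $T$ lies in $U_\alpha$ as soon as one argument does, and it is zero if two arguments lie in different summands. So $\fa\subset\bigoplus\Vect(U_\alpha)$.

Let $\fa^\alpha$ be the projection of $\fa$ to $\Vect(U_\alpha)$. If $\fa^\alpha_1=0$, then $\fa^\alpha_n=0$ for all $n\geq1$; let $V_0$ be the sum of these $U_\alpha$. Otherwise, by Theorem \ref{thm:cartan}, $\fa^\alpha$ has a simple ideal which contains $\fa^\alpha_n$ for all $n\neq0$. The ideal $\fa\cap\Vect(U_\alpha)$ of $\fa^\alpha$ contains $U_\alpha$, so it contains this simple ideal. We take these simple ideals for the $\fl^i$. The last assertion is then clear.
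\end{proof}

\subsection{The action on $\beta\gamma-bc$ systems}\label{subsec:action}
Let $\fw=\prod_{n\geq-1}\Vect_n(V)$ be the Lie algebra of formal vector fields, and let $\fk$ and $\fk_+$ be its parts of degree at least $0$ and at least $1$. The group $\cK$ of formal coordinate changes is the inverse limit of the algebraic groups $\cK_n$ of $n$-jets. It has Lie algebra $\fk$, and $\cK=GL(V)\ltimes\exp\fk_+$. A \textsl{module} over a closed subgroup of $\cK$ will mean a finite dimensional rational representation, with the action written as a pullback $g^*$. The irreducible $\cK$-modules are $GL(V)$-modules.

By \cite{MSV} and \cite[Part III]{MS}, $\cK$ acts on $\hW(V)$ by automorphisms, and $\fw$ acts compatibly by the derivations
$$\cL\Big(\sum_iP_i\frac{\partial}{\partial\gamma^i}\Big)=\sum_i\big(Q_{(0)}:P_i(\gamma)b^i:\big)_{(0)}.$$
We need the following properties of these actions.
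\begin{enumerate}[(i)]
\item $\cL(\Vect_n(V))$ raises the degree by $n$, $\cL(\partial/\partial\gamma^i)=\beta^i_{(0)}$, and $\cL(e)$ is the degree operator. In particular $\hW(V)[k]/F^m$ is a $\cK$-module.
\item Formal differential forms and polyvector fields embed equivariantly in $\hW(V)$, by $d\gamma^i\mapsto c^i$ and $\partial/\partial\gamma^i\mapsto b^i$.
\item $L$ and $G$ are invariant, the actions commute with $Q_{(0)}$ and $G_{(0)}$, and $g^*J=J+\partial\log\det(\partial g^i/\partial\gamma^j)$ for $g\in\cK$.
\end{enumerate}

\begin{thm}[Linshaw and Song \cite{LS}]\label{thm:LS}
For $d\geq2$ and $j=0,1$ (with $d$ even if $j=1$), $\cW(V)^{\Vect(V,\omega_j)}=\cA_j(V)$.
\end{thm}

From this we deduce the invariants of the general series.

\begin{proposition}\label{prop:general}
For $d\geq2$, $\cW(V)^{\Vect(V)}$ is freely generated by $L$ and $G$.
\end{proposition}
\begin{proof}
Let $\cN$ be the subalgebra generated by $Q,L,J,G$. The spectral flow is the invertible operator $\sigma$ on $\cW(V)$ which commutes with the modes of $\beta^i,\gamma^i$ and satisfies
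$$\sigma1=E_0,\qquad\sigma c^i_{(n)}=(-1)^dc^i_{(n-1)}\sigma,\qquad\sigma b^i_{(n)}=(-1)^db^i_{(n+1)}\sigma.$$
It raises the degree by $d$, and it normalizes the span of the identity and the modes of $Q,L,J,G$. By the boson-fermion correspondence \cite[\S5.2]{Kac}, $E_0(z)$ and $D_0(z)$ are products of $\sigma^{\pm1}$ with series in the modes of $J$. So $\sum_n\sigma^n\cN$ is stable under the modes of all generators of $\cA_0(V)$, and hence contains $\cA_0(V)$. A $\Vect(V)$-invariant element $a$ has degree zero and lies in $\cA_0(V)$ by Theorem \ref{thm:LS}. Therefore $a\in\cN$.

Let $\mu$ and $\nu$ run over the ordered monomials in the negative modes of one even and one odd field, with no odd mode repeated. We claim that the vectors
\begin{equation}\label{eq:independent}
\mu(\partial\gamma^1,\partial c^1)\,\nu(L,G)\,1
\end{equation}
are linearly independent. Filter $\cW_+(V)$ by the total number of $\beta$'s and $b$'s. In the associated graded algebra $SW(V)$,
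$$\partial^nG=(\partial^nb^1)\partial\gamma^1+\cdots,\qquad\partial^nL=(\partial^n\beta^1)\partial\gamma^1+\cdots.$$
Among the variables $b^1,\beta^1,\partial b^1,\partial\beta^1,\dots$, the omitted terms involve only those which come earlier in this list. After inverting $\partial\gamma^1$ we can thus replace these variables by $G,L,\partial G,\partial L,\dots$. This proves the claim. In particular $L$ and $G$ generate their subalgebra freely.

By the Poincar\'e-Birkhoff-Witt theorem, $a=\sum_\mu\mu(J,Q)a_\mu$ with $a_\mu$ in this subalgebra. Apply the coordinate change $\gamma^1\mapsto(\exp(t\gamma^1)-1)/t$. By (iii) and (\ref{eq:susy}),
$$a=\sum_\mu\mu(J+t\partial\gamma^1,Q-t\partial c^1)\,a_\mu\quad\text{for all }t\neq0.$$
Let $p$ be the largest length of a monomial $\mu$ with $a_\mu\neq0$. The coefficient of $t^p$ is a nontrivial combination of the vectors (\ref{eq:independent}), so it is nonzero. Hence $p=0$.
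\end{proof}

\subsection{Transitive pairs}
A closed subalgebra $\fg\subset\fw$ is \textsl{transitive} if $\fg+\fk=\fw$. Its leading terms then span a graded subalgebra $\gr\fg=\bigoplus\fg_n$ of $\Vect(V)$ with $\fg_{-1}=V$.

\begin{definition}
A transitive pair $(\fg,\Gamma)$ consists of a transitive subalgebra $\fg$ and a closed subgroup $\Gamma\subset\cK$ which normalizes $\fg$ and has Lie algebra $\fg\cap\fk$. Its linear part is the image $H$ of $\Gamma$ in $GL(V)$. The elements of $\hW(V)$ which are invariant under $\fg$ and $\Gamma$ form the vertex algebra $\hW(V)^{\fg,\Gamma}$.
\end{definition}

For the rest of this section, let $(\fg,\Gamma)$ be a transitive pair with $H$ reductive. Choose compatible Levi subgroups in the images of $\Gamma$ in the groups $\cK_n$, and linearize their limit. After this change of coordinates,
$$\Gamma=H\ltimes\exp(\fg\cap\fk_+),\qquad\fg_0\subset\fg.$$
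We apply Lemma \ref{lem:graded} to $\gr\fg$. The group $H$ preserves $V_0$ and permutes the $\fl^i$. Let $N_i\subset H$ be the connected reductive group with Lie algebra $\fl^i_0$. Then $N=\prod N_i$ is normal in $H$.

\begin{lemma}\label{lem:ideal}
There is a closed $\Gamma$-stable ideal $\fs\subset\fg$ which contains $\fg\cap\fk_+$ and all $\fl^i_0$, such that
$$\gr\fs=Z\oplus\fl^1\oplus\cdots\oplus\fl^r.$$
Here $Z\subset V_0$, and $\dim Z$ is at most the number of Hamiltonian $\fl^i$. After an $H$-equivariant change of coordinates tangent to the identity, the following hold.
\begin{enumerate}
\item If $\fl^i$ is not unimodular, its closure is an ideal of $\fg$, and $\fs$ kills $\cW(V_i)^{\fl^i}$.
\item If $V_0=0$, then $\fs$ contains all constant vector fields.
\end{enumerate}
\end{lemma}
\begin{proof}
As a representation of $N$, $\fg$ is isomorphic to $\prod\fg_n$. Every irreducible constituent is nontrivial for at most one $N_i$. For fixed $i$, the modules $\fl^i_n$ have pairwise no common constituent, and they have no invariants for $n\neq0$. This is seen from the highest weights if $\fl^i$ is unimodular, and otherwise from the eigenvalues of the Euler field $e_i$ of $V_i$. So the isotypic decomposition has the form
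$$\fg=\fc\oplus\fm^1\oplus\cdots\oplus\fm^r,\qquad\fc=\fg^N,\qquad\fm^i=\prod_{n\geq-1}\fm^i_n.$$
Here $\fm^i_0=[\fl^i_0,\fl^i_0]$, and for $n\neq0$ taking leading terms gives $\fm^i_n\cong\fl^i_n$. Also $\fc\cap\fk=\fg_0^N$ consists of linear fields. Since the bracket is $N$-equivariant,
$$[\fc,\fm^i_n]\subset\fm^i_n,\qquad[\fm^i,\fm^i]\subset\fm^i\oplus\fc,\qquad[\fm^i,\fm^j]=0\quad(i\neq j).$$

Consider the $\fc$-component of a bracket between $\fm^i_n$ and $\fm^i_{n'}$. If $n+n'\geq0$, it is a linear field. It can therefore be computed in $\gr\fg$, and it lies in $\fl^i_0$. If $n+n'=-1$, it is zero, because $\fm^i_0$ preserves $\fm^i_{-1}$. If $n=n'=-1$, it is an $N_i$-invariant alternating map on $V_i$. This map is zero unless $\fl^i$ is Hamiltonian, in which case it is the symplectic form times an element $z_i\in\fc$. Put $z_i=0$ in the other cases.

By Schur's lemma, $y\in\fc$ acts on $\fm^i_{-1}$ by a scalar $\chi_i(y)$, and so $[y,z_i]=2\chi_i(y)z_i$. Taking $y=z_i$, we see that $z_i$ commutes with $\fm^i_{-1}$. It commutes with $\fm^j$ for $j\neq i$, since it lies in $\fm^i+[\fm^i,\fm^i]$. Hence the spaces
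$$\fs^i=\fl^i_0+\fm^i+\CC z_i$$
are mutually commuting ideals. Let $\fs=\sum\fs^i$ and $\fz=\sum\CC z_i$. Both are $H$-stable, and $\fs\supset\fg\cap\fk_+$.

An element $z\in\fz$ commutes with all $\fm^i_{-1}$, and $(\ad z)^2\fc\subset[\fz,\fz]=0$. So $\fz\cap\fk$ is an ideal of $\fg_0$ which consists of nilpotent endomorphisms of $V=\fg/(\fg\cap\fk)$. Since $V$ is completely reducible, Engel's theorem gives $\fz\cap\fk=0$. This proves the formula for $\gr\fs$, with $Z$ the space of values of $\fz$ at the origin.

(1) Let $V''$ be the sum of those $V_i$ for which $\fl^i$ is not unimodular, and let $V'$ be the sum of $V_0$ and the other $V_i$. Write $(y,u)$ for a point of $V'\oplus V''$. The Euler field of $V''$ belongs to $\fg$ and commutes with $H$. Its eigenspace in $\fg$ for the eigenvalue $-1$ consists of fields $(A(y)v)\cdot\partial/\partial u$, $v\in V''$, where $A$ is an $H$-equivariant matrix function with $A(0)=1$. Replace $u$ by $A(y)^{-1}u$. Then $H$ is still linear, and $\fm^i_{-1}=V_i$ whenever $V_i\subset V''$.

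Fix such an $i$. We show by induction on $n\geq0$ that the eigenspace of $\ad e_i$ in $\fs^i$ for the eigenvalue $n$ is $\fl^i_n$. This holds for $n=0$. Let $T\in\fm^i_n$, $n\geq1$, have leading term $T_0$. For $v\in V_i$, the field $[v,T]$ lies in $\fl^i_{n-1}$ by induction, so it equals $[v,T_0]$. Thus the coefficients of $T-T_0$ do not depend on the coordinates of $V_i$. A nonzero field with this property cannot have a positive eigenvalue under $\ad e_i$, so $T=T_0$.

Hence $\fs^i$ is the closure of $\fl^i$. For $j\neq i$, the fields in $\fs^j$ commute with $V_i$ and $e_i$. So they involve neither the coordinates nor the directions of $V_i$, and they kill $\cW(V_i)$.

(2) If $V_0=0$, then $\fz\subset\fk$, so $\fz=0$. Comparing highest weights or eigenvalues of $e_i$, we see that $\wedge^2V_i$ has no constituent in common with $\fl^i$. So $\bigoplus_i\fm^i_{-1}$ is an abelian $H$-stable complement to $\fk$ in $\fw$. There is a unique coordinate change tangent to the identity which makes these fields constant, and it is $H$-equivariant by uniqueness. The proof of (1) applies in these coordinates.
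\end{proof}

\subsection{Invariants of transitive pairs}
The leading term of a $\fg$-invariant is a $\gr\fg$-invariant. When $H$ is reductive, there is no obstruction in the other direction.

\begin{thm}\label{thm:invariants}
For a transitive pair with reductive linear part $H$,
\begin{equation}\label{eq:invariants}
\gr\hW(V)^{\fg,\Gamma}=\Big(\cW_+(V_0)\otimes\bigotimes_{i=1}^r\cW(V_i)^{\fl^i}\Big)^H.
\end{equation}
If $V_0=0$, then $\hW(V)^{\fg,\Gamma}$ itself is isomorphic to the right-hand side.
\end{thm}
\begin{proof}
The right-hand side is the space of invariants of $\gr\fg$ and $H$, so it contains the left-hand side. We use the coordinates of Lemma \ref{lem:ideal}. Let $\cB=\hW(V)^{\fs}$. We first show that
\begin{equation}\label{eq:grB}
\gr\cB=\cW(V)^{\gr\fs}=\cW(V_0)^Z\otimes\bigotimes_i\cW(V_i)^{\fl^i}.
\end{equation}
As $\gr\cB$ is a subalgebra of $\cW(V)^{\gr\fs}$, it is enough to find generators of the latter in $\gr\cB$.

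Let $M$ be a $GL(V)$-module. Send a formal tensor field $t$ of type $M$ to the function $p\mapsto(pt)(0)$ on $U(\fg)$. By transitivity and the Poincar\'e-Birkhoff-Witt theorem, this identifies the tensor fields with $\Hom_{U(\fg\cap\fk)}(U(\fg),M)$. The $\fs$-invariant fields correspond to the functions which factor through $U(\fg/\fs)$. Now $\fs\cap\fk$ acts on $M$ through the Lie algebra of $N$, and $\fg/(\fs+\fg\cap\fk)=V_0/Z$. So the space of $\fs$-invariant fields is
$$\Hom_{U((\fg\cap\fk)/(\fs\cap\fk))}\big(U(\fg/\fs),M^N\big)\cong\Hom\big(\Sym(V_0/Z),M^N\big).$$
In particular, every element of $M^N$ is the value at the origin of an $\fs$-invariant tensor field, and every linear function on $V_0/Z$ is the leading term of an $\fs$-invariant function.

By property (ii) of \ref{subsec:action}, $\gr\cB$ therefore contains the linear functions on $V_0/Z$, the generators $b,c$ of $\cW(V_0)$, and the elements $D_j,E_j$ of each factor $\cW(V_i)$ with $\fl^i=\Vect(V_i,\omega_j)$. By (iii) it is stable under $Q_{(0)}$ and $G_{(0)}$. So it contains $\cW(V_0)^Z$ by (\ref{eq:susy}). It contains the unimodular factors of (\ref{eq:grB}) by Lemma \ref{lem:generate} and Theorem \ref{thm:LS}, and the other factors by Lemma \ref{lem:ideal}(1). This proves (\ref{eq:grB}).

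Choose an $H$-stable complement $\fp$ to $\fg_0+\fs$ in $\fg$, and let $\bar v\in V_0$ be the value of $v\in\fp$ at the origin. This identifies $\fp$ with $V_0/Z$. By (\ref{eq:free}) and (\ref{eq:grB}), $\gr\cB$ is the space of polynomials on $V_0/Z$ with values in a fixed vector space, and the $\cL(\bar v)$ act as the directional derivatives.

Let $a$ be an element of the right-hand side of (\ref{eq:invariants}) of fixed conformal weight and of degree $m$. As $H$ is reductive, $a$ is the leading term of some $a_m\in\cB^H$, and $\cL(\fp)a_m\subset F^m$. Suppose that $n\geq m$, that $a_n\in\cB^H$ has leading term $a$, and that $\cL(\fp)a_n\subset F^n$. Since $\fg_0+\fs$ kills $a_n$, we have $\cL(\fg)a_n\subset F^n$. For $v\in\fp$ let $\phi(v)\in\gr\cB$ be the term of degree $n$ of $\cL(v)a_n$. The term of degree $n-1$ of $\cL([u,v])a_n$ vanishes, that is,
$$\cL(\bar u)\phi(v)=\cL(\bar v)\phi(u),\qquad u,v\in\fp.$$
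By the Poincar\'e lemma, $\phi(v)=\cL(\bar v)\psi$ for some $\psi\in\gr\cB$ of degree $n+1$. As $\phi$ is $H$-equivariant, we can take $\psi$ to be $H$-invariant. Subtracting from $a_n$ a lift of $\psi$ to $\cB^H$, we obtain $a_{n+1}$ with $\cL(\fp)a_{n+1}\subset F^{n+1}$. The sequence $a_n$ converges to an element with leading term $a$ which is invariant under $\fg$ and $H$, hence under $\Gamma$. This proves (\ref{eq:invariants}).

If $V_0=0$, the $\fs$-invariant tensor fields are constant by Lemma \ref{lem:ideal}(2). So the generators found above lie in $\cB$ itself. Since $\gr\cB$ is then finite dimensional in each conformal weight, $\cB=\gr\cB$. As $\fg=\fg_0+\fs$, we get $\hW(V)^{\fg,\Gamma}=\cB^H$.
\end{proof}

\section{Chiral de Rham algebra}\label{sec:four}
From now on $X$ is a connected complex manifold of dimension $d$, and $V=\CC^d$. On a coordinate chart $U$ we have $\Omega^{ch}_X(U)=SW(V)\otimes\cO(U)$. The charts are glued by the formulas which define the action of $\cK$ on $\hW(V)$; see \cite{MSV}.

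\subsection{Formal coordinates}
Let $X_n$ be the principal $\cK_n$-bundle of $n$-jets of local biholomorphisms $(V,0)\to X$. The inverse limit $X_\infty$ is the bundle of formal coordinates. A function on $X_\infty$ is called holomorphic if it comes from a holomorphic function on some $X_n$.

A $\cK$-module $M$ defines a holomorphic vector bundle $M_X$. Its sections are the holomorphic maps $s:X_\infty\to M$ with $s(\psi g)=g^*s(\psi)$. If $M$ is a $GL(V)$-module, a global section of $M_X$ is called a \textsl{tensor}. The irreducible tensor bundles are the irreducible summands, as $GL(V)$-bundles, of the bundles $TX^{\otimes p}\otimes T^*X^{\otimes q}$.

Each $\xi\in\fw$ defines a vector field $\tilde\xi$ on $X_\infty$, by composition with the flow of $\xi$. The map $\xi\mapsto\tilde\xi$ is $\cK$-equivariant and reverses brackets. For $\xi\in\fk$ it is the derivative of the $\cK$-action. For a chart $\kappa$, the field attached to $\partial/\partial\gamma^j$ restricts to $\partial/\partial y_j$ on the section $y\mapsto\kappa(y+\cdot\,)$ of $X_\infty$. If $s$ is a section of $M_X$, then
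\begin{equation}\label{eq:derivative}
ds:\xi\mapsto\tilde\xi s
\end{equation}
is a section of $\Hom(\fw/\fw_{\geq n},M)_X$ for large $n$, where $\fw_{\geq n}$ is the part of degree at least $n$.

For $a\in H^0(X,\Omega^{ch}_X)$ and $\psi\in X_\infty$, let $\hat a(\psi)\in\hW(V)$ be the Taylor expansion of $a$ in the coordinates $\psi$. By the identity theorem,
$$r_\psi:H^0(X,\Omega^{ch}_X)\to\hW(V),\qquad a\mapsto\hat a(\psi),$$
is an injective homomorphism of vertex algebras.

\begin{lemma}\label{lem:flat}
The maps $\hat a$ with $a\in H^0(X,\Omega^{ch}_X[k])$ are exactly the equivariant maps $\Phi:X_\infty\to\hW(V)[k]$ which are holomorphic modulo every $F^m$ and satisfy $\tilde\xi\Phi=\cL(\xi)\Phi$ for all $\xi\in\fw$.
\end{lemma}
\begin{proof}
For $\xi\in\fk$ the equation follows from equivariance. Over a chart $\kappa$, an equivariant map is determined by
$$\Phi(\kappa(y+\cdot\,))=\sum_\alpha u_\alpha\otimes f_\alpha(y,\gamma),$$
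where the $u_\alpha$ form a basis of $SW(V)[k]$, and the $f_\alpha$ are formal in $\gamma$ and holomorphic in $y$. The remaining equations read $\partial f_\alpha/\partial y_j=\partial f_\alpha/\partial\gamma^j$. They say that $f_\alpha(y,\gamma)$ is the Taylor series at $y$ of the holomorphic function $f_\alpha(\cdot\,,0)$. The resulting local sections glue, since they have the same Taylor expansions on overlaps.
\end{proof}

\subsection{Global sections attached to tensors}
Call a tensor \textsl{extremal} if it has an irreducible type $M$ and each of its nonzero values is a highest weight vector for some Borel subgroup of $GL(V)$.

\begin{lemma}\label{lem:extremal}
If a nonzero tensor vanishes at $x\in X$, then a nonzero extremal tensor vanishes at $x$.
\end{lemma}
\begin{proof}
Let $R_m\subset\cO(X_1)$ be spanned by the products of $m$ components of the given tensor. Then $R=\bigoplus_mR_mt^m\subset\cO(X_1)[t]$ is a finitely generated graded domain with a rational action of $GL(V)$. Its invariants under a maximal unipotent subgroup form a finitely generated domain \cite[Theorem 9.4]{Gr}. So the points $\mu/m$, where $m\geq1$ and $\mu$ is a highest weight of $R_m$, are exactly the rational points of a rational polytope in $\mathbb R^d$. The point of this polytope nearest to the origin is rational. Write it as $\mu/m$, with an irreducible submodule $M\subset R_m$ of highest weight $\mu$.

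Evaluation defines a nonzero tensor $s:X_1\to M^*$ which vanishes at $x$. Every highest weight of $\Sym^2M$ other than $2\mu$ is strictly shorter than $2\mu$, and therefore does not occur in $R_{2m}$. Hence the square of every value of $s$ lies in the Cartan component of $\Sym^2M^*$. By Kostant's theorem (see \cite{Li}), a nonzero vector with this property is a highest weight vector for some Borel subgroup.
\end{proof}

Let $\cJ\subset\Omega^{ch}_X$ be the sheaf of subalgebras generated by the functions. Let $\cC$ be generated by $\cJ$, the vector fields and the one-forms. Then $\cJ$ is central in $\cC$, and each $\cC[k]$ is a locally free $\cO$-module. A local holomorphic coframe $\theta$ and its dual frame give fields $c^i,b^i$ with the standard OPEs, and so an isomorphism $\cC\cong\cJ\otimes\cE(V)$. Dividing by the ideal generated by all $\partial f$, $f\in\cO$, we get a map
$$\cC\to\cE(V)_X,\qquad a\mapsto\bar a,$$
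which commutes with coordinate changes.

For integers $\lambda_1\geq\cdots\geq\lambda_d$, the equations
\begin{equation}\label{eq:extremal}
c^i_{(n)}v=0\quad(n\geq-\lambda_i),\qquad b^i_{(n)}v=0\quad(n\geq\lambda_i)
\end{equation}
have a one dimensional space of solutions in $\cE(V)$, spanned by
$$v_\lambda=\prod_{\lambda_i>0}\big(c^i_{(-\lambda_i)}\cdots c^i_{(-1)}\big)\prod_{\lambda_i<0}\big(b^i_{(\lambda_i)}\cdots b^i_{(-1)}\big)\,1.$$
This is a highest weight vector, and every irreducible $GL(V)$-module is isomorphic to the submodule generated by one $v_\lambda$. In this way we regard a tensor of irreducible type as a section of $\cE(V)_X$.

\begin{lemma}\label{lem:lift}
Every extremal tensor $s$ is of the form $\bar a$ with $a\in H^0(X,\cC)$.
\end{lemma}
\begin{proof}
Near a point where $s\neq0$ we can write $s=f\,\overline{v_\lambda(\theta)}$, for a function $f$ and a coframe $\theta$. Put $a(s)=f\,v_\lambda(\theta)$. If $(f',\theta')$ is another choice, the two coframes differ by a map to the stabilizer of the line $\CC v_\lambda$. So
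$$c'^i=\sum_{\lambda_j\geq\lambda_i}:g_{ij}c^j:,\qquad b'^i=\sum_{\lambda_j\leq\lambda_i}:h_{ij}b^j:$$
with holomorphic functions $g_{ij},h_{ij}$. On $\cC$ we have $(:gc^j:)_{(n)}=\sum_{k\geq0}g_{(-k-1)}c^j_{(n+k)}$, and similarly for $b^j$. Hence $v_\lambda(\theta)$ satisfies the equations (\ref{eq:extremal}) for $\theta'$, and $v_\lambda(\theta)=u\,v_\lambda(\theta')$ with $u\in\cJ$. By conformal weight $u$ is a function, and passing to $\cE(V)_X$ gives $fu=f'$. Thus $a(s)$ is well defined where $s\neq0$.

Near a zero, write $s=fs'$, where $f$ is holomorphic and the zero set of $s'$ has codimension at least two. By Hartogs' theorem $a(s')$ extends across this set. So $a(s)=f\,a(s')$ extends as well.
\end{proof}

\section{The transitive pair of a complex manifold}\label{sec:five}
In this section we fix $x\in X$ and formal coordinates $\varphi\in X_\infty$ at $x$. We assume that
\begin{equation}\label{eq:star}
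\text{no nonzero tensor vanishes at $x$ or along a hypersurface.}
\end{equation}
Under the Bochner principle this holds for every $x$. The letter $s$ denotes a global section of $M_X$, for an arbitrary $\cK$-module $M$.

\subsection{Construction of the pair}
Let $\Gamma_s\subset\cK$ be the stabilizer of $s(\varphi)$, and put
\begin{equation}\label{eq:pair}
\Gamma=\bigcap_s\Gamma_s,\qquad\fg=\{\xi\in\fw\mid(\tilde\xi s)(\varphi)=0\text{ for all }s\}.
\end{equation}

\begin{lemma}\label{lem:orbit}
If $s(\varphi)=0$, then $s=0$. In general, $s$ takes its values in the orbit $O$ of $s(\varphi)$ over the complement of an analytic subset of $X$ of codimension at least two, which does not contain $x$. Under the Bochner principle this subset is empty.
\end{lemma}
\begin{proof}
Suppose $s\neq0$. Replace $M$ by the span of the values of $s$, and project to an irreducible quotient. This gives a nonzero tensor which vanishes wherever $s$ does. So (\ref{eq:star}), and also the Bochner principle if it holds, extend from tensors to all sections $s$. This proves the first assertion.

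For a finite dimensional submodule $I$ of the polynomial ring $\CC[M]$, composing $s$ with the evaluation map $M\to I^*$ gives a section $s_I$ of $(I^*)_X$. If $I$ generates the ideal of $\overline O$, then $s_I(\varphi)=0$. So $s_I=0$, and $s$ has values in $\overline O$. If $I$ generates the ideal of the closed set $\overline O\setminus O$, then $s_I(\varphi)\neq0$, and $s$ has values in $O$ outside the zero set of $s_I$.
\end{proof}

\begin{proposition}\label{prop:pair}
\begin{enumerate}
\item $(\fg,\Gamma)$ is a transitive pair.
\item The map $H^0(X,M_X)\to M^\Gamma$, $s\mapsto s(\varphi)$, is bijective.
\item Every $\Gamma$-module is contained in a $\cK$-module.
\end{enumerate}
\end{proposition}
\begin{proof}
The groups $\Gamma_s$ form a directed family, since $\Gamma_{s\oplus s'}=\Gamma_s\cap\Gamma_{s'}$. So their images in $\cK_n$ have a smallest member $\Gamma_n$, and the maps $\Gamma_{n+1}\to\Gamma_n$ are onto. Each $\Gamma_s$ contains the kernel of $\cK\to\cK_n$ for large $n$, hence contains $\varprojlim\Gamma_n$. Therefore $\Gamma=\varprojlim\Gamma_n$. In particular, for every $n$ there is an $s$ such that $\Gamma$ and $\Gamma_s$ have the same image in $\cK_n$.

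(1) The space $\fg$ is closed, and $\fg\cap\fk$ is the Lie algebra of $\Gamma$. Apply the definitions (\ref{eq:pair}) to the sections (\ref{eq:derivative}). We find that $\Gamma$ preserves $\fg$, and that $(\tilde\xi\tilde\eta s)(\varphi)=0$ for $\xi\in\fg$ and $\eta\in\fw$. So $\fg$ is a subalgebra.

Let $\xi\in\fw$. By Lemma \ref{lem:orbit}, $(\tilde\xi s)(\varphi)$ is tangent to the orbit of $s(\varphi)$. So the elements $\eta\in\fk$ with $(\tilde\eta s)(\varphi)=(\tilde\xi s)(\varphi)$ form a nonempty closed affine subspace. These subspaces form a directed family, and $\fk$ is linearly compact, so they have a common point $\eta$. Then $\xi-\eta\in\fg$, which proves transitivity.

(2) The map is injective by Lemma \ref{lem:orbit}. A vector $u\in M^\Gamma$ is fixed by some $\Gamma_s$. So $g^*s(\varphi)\mapsto g^*u$ is an equivariant regular map from the orbit of $s(\varphi)$ to $M$. Composing it with $s$ gives a section of $M_X$ with value $u$ at $\varphi$, defined outside a subset of codimension at least two. It extends by Hartogs' theorem.

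(3) A $\Gamma$-module factors through some $\Gamma_n$, so it is a module over some $\Gamma_s$. The orbit of $s(\varphi)$ is quasi-affine. By \cite{BHM}, if the quotient of a linear algebraic group by a closed subgroup is quasi-affine, every module over the subgroup is contained in a module over the group.
\end{proof}

\subsection{Holonomy and holomorphic connections}
Let $H$ be the linear part of $(\fg,\Gamma)$. We identify $V$ with $T_xX$ by means of $\varphi$.

\begin{lemma}\label{lem:holonomy}
$H$ is the subgroup of $GL(V)$ which fixes the values at $x$ of all tensors. If all tensors are parallel for the Chern connection of a Hermitian metric on $TX$, then $H$ is the Zariski closure of its holonomy group, and $H$ is reductive.
\end{lemma}
\begin{proof}
Clearly $H$ fixes these values. By Chevalley's theorem, $H$ is the stabilizer of a line $\CC u$ in a $GL(V)$-module. Let $\chi$ be the character by which $\Gamma$ acts on $u$. By Proposition \ref{prop:pair}(3), some $\cK$-module contains a vector $u'\neq0$ on which $\Gamma$ acts by $\chi^{-1}$. Passing to a composition factor, we may assume that this module is a $GL(V)$-module. By Proposition \ref{prop:pair}(2), $u\otimes u'$ is the value of a tensor. An element of $GL(V)$ which fixes $u\otimes u'$ preserves $\CC u$, so it lies in $H$.

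In the second case the values of the tensors are exactly the invariants of the holonomy group. The Zariski closure of a subgroup of $U(d)$ is reductive, and a reductive group is the stabilizer of its invariants.
\end{proof}

Suppose that $H$ is reductive, and use the notation of Section \ref{sec:three}. An $H$-equivariant projection of $V$ onto a submodule $U$ is the value of an idempotent tensor $\pi$. Its image is a holomorphic direct summand $U_X$ of $TX$.

\begin{lemma}\label{lem:connection}
$U_X$ has a holomorphic connection if and only if $U\subset V_0$. The bundle $K_X$ has a holomorphic connection if and only if all $\fl^i$ are unimodular.
\end{lemma}
\begin{proof}
$U_X$ has a holomorphic connection if and only if there is a holomorphic differential operator $\nabla:TX\to T^*X\otimes TX$ with $\nabla(ft)=f\nabla t+df\otimes\pi(t)$. First order operators are the sections of a bundle $M_X$, and their symbols are tensors. By Proposition \ref{prop:pair}(2), $\nabla$ exists if and only if $\Gamma$ has a fixed point in the affine space of values at the origin of operators with this symbol.

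The reductive group $H$ has a fixed point there. Let $\xi\in\fg\cap\fk_+$ have quadratic term $T\in\fg_1$. Then
$$(L_\xi\nabla)(t)|_0=-\nabla[\xi,t]|_0=\sum_{j,k}d\gamma^j\otimes\pi\Big(\frac{\partial^2T}{\partial\gamma^j\partial\gamma^k}\Big)t^k(0),$$
and this does not depend on $\nabla$. So $\Gamma$ has a fixed point if and only if $\pi$ kills the values of all $T\in\fg_1$. These values span $V_1\oplus\cdots\oplus V_r$, which has no $N$-invariants. As $V_0=V^N$, the condition means that $U\subset V_0$.

For connections on $K_X$ the same argument applies, with $(L_\xi\nabla)|_0=-d(\operatorname{div}T)$. All elements of $\fg_1$ have divergence zero exactly when all $\fl^i$ are unimodular.
\end{proof}

\subsection{Simply connected manifolds}
A \textsl{$(\fg,\Gamma)$-module} is a $\Gamma$-module $M$ with a $\Gamma$-equivariant representation $\rho$ of $\fg$ which extends the derivative of the action of $\Gamma$.

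\begin{lemma}\label{lem:trivial}
If $X$ is simply connected and satisfies the Bochner principle, then $\fg$ and $\Gamma$ act trivially on every $(\fg,\Gamma)$-module.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:orbit}, the equation $s(\psi)=s(\varphi)$ defines a holomorphic reduction of $X_\infty$ to $\Gamma_s$. As in the proof of Proposition \ref{prop:pair}, the images of these reductions in each $X_n$ stabilize, and their intersection $P$ is a principal $\Gamma$-bundle. Every $s$ is constant on $P$. In particular, for $\xi\in\fg$ all functions $\tilde\xi s$ vanish on $P$, so $\tilde\xi$ is tangent to $P$.

The operators $\nabla_\xi=\tilde\xi-\rho(\xi)$ vanish on local equivariant maps $P\to M$ when $\xi\in\fg\cap\fk$. So they define a holomorphic connection on $P\times_\Gamma M$. It is flat, because $[\nabla_\xi,\nabla_\eta]=-\nabla_{[\xi,\eta]}$. As $X$ is simply connected, every $u\in M$ is the value at $\varphi$ of a global flat section. By Proposition \ref{prop:pair}(3), this is a section of $M'_X$ for some $\cK$-module $M'\supset M$, so it is constant on $P$. Equivariance and flatness now say that $u$ is invariant under $\Gamma$ and $\fg$.
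\end{proof}

\section{Global sections}\label{sec:six}
\subsection{Global sections: general case}
We can now prove the main theorem.

\begin{thm}\label{thm:global}
Let $X$ be a connected complex manifold and let $\varphi$ be formal coordinates at $x\in X$.
\begin{enumerate}
\item If no nonzero tensor vanishes at $x$ or along a hypersurface, then
$$r_\varphi:H^0(X,\Omega^{ch}_X)\to\hW(V)^{\fg,\Gamma}$$
is an isomorphism of vertex algebras, where $(\fg,\Gamma)$ is the transitive pair (\ref{eq:pair}).
\item If a nonzero tensor vanishes at $x$, then no transitive Lie algebra kills the image of $r_\varphi$.
\end{enumerate}
In particular, $X$ satisfies the Bochner principle if and only if, at every point of $X$, the image of $r_\varphi$ is the algebra of invariants of a transitive pair.
\end{thm}
\begin{proof}
(1) Let $a\in H^0(X,\Omega^{ch}_X[k])$. Modulo $F^m$, the map $\hat a$ is a section of the bundle attached to $\hW(V)[k]/F^m$. So $\hat a(\varphi)$ is fixed by $\Gamma$. By Lemma \ref{lem:flat}, $\cL(\xi)\hat a(\varphi)=(\tilde\xi\hat a)(\varphi)=0$ for $\xi\in\fg$. Thus $r_\varphi$ maps injectively into the invariants.

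Conversely, let $w\in\hW(V)[k]$ be invariant under $\fg$ and $\Gamma$. By Proposition \ref{prop:pair}(2), for each $m$ there is a unique section of $(\hW(V)[k]/F^m)_X$ whose value at $\varphi$ is the class of $w$. These sections are compatible. They define an equivariant map $\Phi:X_\infty\to\hW(V)[k]$ with $\Phi(\varphi)=w$. Put
$$\Psi(\xi)=\tilde\xi\Phi-\cL(\xi)\Phi.$$
This vanishes for $\xi\in\fk$. So, modulo $F^m$, $\Psi$ is a section of the bundle attached to $\Hom(\fw/\fk,\hW(V)[k]/F^m)$. For $\xi\in\fg$, both terms of $\Psi(\xi)$ vanish at $\varphi$. Since $\fg+\fk=\fw$, the section $\Psi$ vanishes at $\varphi$, and it is zero by Lemma \ref{lem:orbit}. By Lemma \ref{lem:flat}, $\Phi=\hat a$ for a global section $a$, and $r_\varphi(a)=w$.

(2) By Lemmas \ref{lem:extremal} and \ref{lem:lift}, there is a global section $a$ of $\cC$ such that the tensor $\bar a$ is nonzero and vanishes at $x$. The map $a\mapsto\bar a$ commutes with coordinate changes and translations, so on Taylor expansions it commutes with $\fw$. Suppose that a transitive Lie algebra kills $r_\varphi(a)$. Then it kills the Taylor expansion of $\bar a$. The lowest nonzero term of this expansion is therefore killed by all $\partial/\partial\gamma^j$, so it is constant. This contradicts $\bar a(x)=0$.
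\end{proof}

\begin{corollary}\label{cor:semistable}
Let $X$ be compact. Suppose that $TX$ is semistable of degree zero for a Gauduchon metric, or that $X$ contains no hypersurface. Then the isomorphism of Theorem \ref{thm:global}(1) holds for all $x$ outside a countable union of analytic subsets of codimension at least two.
\end{corollary}
\begin{proof}
By \cite{NZ}, a bundle on a compact Gauduchon manifold is semistable if and only if it has an approximate Hermitian-Einstein structure. So in the first case all tensor bundles are semistable of degree zero. Hypersurfaces have positive degree. Hence, in both cases, no nonzero tensor vanishes along a hypersurface.

Let $s_1,\dots,s_h$ be a basis of the tensors of a given irreducible type. It is enough to show that $s_1\wedge\cdots\wedge s_h\neq0$, since the zero set of this tensor contains the zeros of all nonzero tensors of that type. If it is zero, then after renumbering, $s_1\wedge\cdots\wedge s_p\neq0$ and $s_{p+1}=\sum_{i\leq p}f_is_i$, where the $f_i$ are meromorphic and $f_1$ is not constant. For a value $t$ of $f_1$, the nonzero tensor
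$$(s_{p+1}-ts_1)\wedge s_2\wedge\cdots\wedge s_p=(f_1-t)\,s_1\wedge\cdots\wedge s_p$$
vanishes along a hypersurface, which is a contradiction.
\end{proof}

\subsection{Global sections: reductive holonomy}\label{subsec:classes}
In each of the following two cases, all tensors are parallel for a Hermitian metric on $TX$. So the Bochner principle holds, and by Lemma \ref{lem:holonomy} $H$ is the complexified holonomy group and is reductive.
\begin{enumerate}[(A)]
\item $X$ is compact and $TX$ is polystable of degree zero for a Gauduchon metric. By the theorem of Li and Yau \cite{LY}, $TX$ has a Hermitian metric with zero mean curvature. Holomorphic sections of a bundle with zero mean curvature are parallel \cite[Chapter III, Theorem 1.9]{Ko}.
\item $X$ is the regular locus of a normal compact K\"ahler space with klt singularities and vanishing real first Chern class. Tensors are parallel for the singular Ricci-flat metrics by \cite[Theorem A]{CGGN}.
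\end{enumerate}
We filter $H^0(X,\Omega^{ch}_X)$ by the subspaces $r_\varphi^{-1}(F^m)$.

\begin{thm}\label{thm:reductive}
Suppose that $X$ satisfies the Bochner principle and that $H$ is reductive, as in (A) or (B). Let $V_0\subset T_xX$ be the largest $H$-submodule whose subbundle has a holomorphic connection. Let $V_1,\dots,V_r$ be the irreducible summands of its complement under the identity component of $H$. Then there are simple Lie algebras $\fl^i\subset\Vect(V_i)$ from the list of Theorem \ref{thm:cartan} such that
$$\gr H^0(X,\Omega^{ch}_X)\cong\Big(\cW_+(V_0)\otimes\bigotimes_{i=1}^r\cW(V_i)^{\fl^i}\Big)^H$$
as vertex algebras. If $V_0=0$, then $H^0(X,\Omega^{ch}_X)$ itself is isomorphic to the right-hand side.

Suppose moreover that $K_X$ has a holomorphic connection. Then the $i$-th factor is $\cA_1(V_i)$ if the identity component of $H$ preserves a symplectic form on $V_i$ up to scale, and it is $\cA_0(V_i)$ otherwise.
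\end{thm}
\begin{proof}
By Lemma \ref{lem:connection}, this decomposition of $T_xX$ is the one of Lemma \ref{lem:graded}. So the first part follows from Theorems \ref{thm:global} and \ref{thm:invariants}. If $K_X$ has a holomorphic connection, all $\fl^i$ are unimodular by Lemma \ref{lem:connection}. By Theorem \ref{thm:cartan}, $\fg_0$ then acts on $V_i$ as $\fl^i_0$ or as $\fl^i_0\oplus\CC e_i$. This determines the type of $\fl^i$, and Theorem \ref{thm:LS} gives the invariants.
\end{proof}

\begin{remark}
On a compact K\"ahler manifold with holonomy group $SU(d)$ or $Sp(\frac d2)$, $d\geq2$, we have $c_2\neq0$, so $TX$ has no holomorphic connection and $V_0=0$. In this case Theorem \ref{thm:reductive} is the result of \cite{S} and \cite{LS}.
\end{remark}

\subsection{Global sections: special cases}
On a simply connected manifold the group $H$ is determined as well.

\begin{thm}\label{thm:simply}
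In Theorem \ref{thm:reductive}, let $X$ be simply connected. Then each $\fl^i$ belongs to the general, special or Hamiltonian series, and $H$ is the product of the corresponding groups $GL(V_i)$, $SL(V_i)$ and $Sp(V_i)$. The number $\dim V_0=\dim H^0(X,T^*X)$ is at most the number of Hamiltonian factors, and
$$\gr H^0(X,\Omega^{ch}_X)\cong\cW_+(V_0)\otimes\bigotimes_{i=1}^r\cW(V_i)^{\fl^i}.$$
If $K_X$ is trivial and $H^0(X,T^*X)=0$, then $H^0(X,\Omega^{ch}_X)$ is a tensor product of Odake algebras and simple $\cN=4$ algebras.
\end{thm}
\begin{proof}
We apply Lemma \ref{lem:trivial} several times, with $\fs$ as in Lemma \ref{lem:ideal}. Applied to $\fg/\fs$, it shows that this Lie algebra is abelian and that $\Gamma$ acts trivially on it. So a linear form $\chi$ on $\fg/(\fg_0+\fs)$ defines a $(\fg,\Gamma)$-module $\CC^2$, with trivial action of $\Gamma$ and
$$\rho(\xi)=\begin{pmatrix}0&\chi(\xi)\\0&0\end{pmatrix}.$$
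Hence $\chi=0$. This means that $\fg=\fg_0+\fs$ and $V_0=Z$, which gives the bound on $\dim V_0$.

Now $\fg/\fs$ is the Lie algebra of $H/N$, so every $H/N$-module is a $(\fg,\Gamma)$-module. Hence $H=N$, and $H^0(X,T^*X)\cong(V^*)^H=V_0^*$. A finite dimensional $\fl^i$ would be a nontrivial $(\fg,\Gamma)$-module by Lemma \ref{lem:ideal}(1), so there is none. The remaining statements follow from Theorem \ref{thm:reductive}, since $N$ acts trivially on the tensor product there.
\end{proof}

\begin{corollary}\label{cor:stable}
Let $X$ be a compact simply connected complex manifold of dimension $d\geq2$ whose tangent bundle is stable of degree zero for a Gauduchon metric.
\begin{enumerate}
\item If $X$ has a nondegenerate holomorphic two-form, then $H^0(X,\Omega^{ch}_X)\cong\cA_1(\CC^d)$.
\item If $K_X$ is trivial and there is no such form, then $H^0(X,\Omega^{ch}_X)\cong\cA_0(\CC^d)$.
\item If $K_X$ is not trivial, then $H^0(X,\Omega^{ch}_X)$ is freely generated by $L$ and $G$.
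\end{enumerate}
\end{corollary}
\begin{proof}
By stability, $T_xX$ is an irreducible $H$-module. By Theorem \ref{thm:simply}, $V_0=0$, $r=1$, and $H$ is $Sp(V)$, $SL(V)$ or $GL(V)$. Proposition \ref{prop:pair}(2) matches these groups with the three cases. Now apply Theorems \ref{thm:reductive} and \ref{thm:LS} and Proposition \ref{prop:general}.
\end{proof}

\subsection{Examples}
(1) \textsl{Conifold transitions.} Collins, Picard and Yau \cite{CPY} showed that the small smoothings in a conifold transition of a K\"ahler Calabi-Yau threefold have a Hermitian metric with zero mean curvature on the tangent bundle. These manifolds are in general not K\"ahler, and Theorem \ref{thm:reductive} applies to all of them. For the Clemens-Friedman threefolds diffeomorphic to $\#_k(S^3\times S^3)$, the tangent bundle is stable \cite{Boz}. So $H^0(X,\Omega^{ch}_X)$ is Odake's algebra of central charge $9$.

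\medskip
(2) \textsl{A rational surface.} Let $X\subset\mathbb P^2\times\mathbb P^1$ be the blow-up of $\mathbb P^2$ at the $64$ base points of a general pencil of octics. Let $h$ be the class of a line and $\epsilon_i$ the exceptional classes. The class
$$\alpha=64h-3\sum\epsilon_i=40h+3\Big(8h-\sum\epsilon_i\Big)$$
is ample, and $K_X\cdot\alpha=0$. A saturated line subsheaf of $TX$ comes from a foliation of $\mathbb P^2$ of some degree $\delta\geq0$. This foliation has $\delta^2+\delta+1$ singular points, counted with their Milnor numbers. So its vanishing orders $\nu_i$ at the base points satisfy $\sum\nu_i^2\leq\delta^2+\delta+1$.

The subsheaf has class $(1-\delta)h+\sum l_i\epsilon_i$, where $l_i\leq\nu_i$, and $l_i=-1$ if $\nu_i=0$. Its degree is $64(1-\delta)+3\sum l_i$. For $\delta\leq1$ this is negative, since $\sum l_i\leq3-61$. For $\delta\geq2$ it is negative, since
$$3\sum l_i\leq24\sqrt{\delta^2+\delta+1}\leq24\sqrt7\,(\delta-1)<64(\delta-1).$$
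So $TX$ is stable of degree zero, and $H^0(X,\Omega^{ch}_X)$ is freely generated by $L$ and $G$.

\medskip
(3) \textsl{The role of the filtration.} Let $S$ be a K3 surface of Picard number $20$ with holomorphic symplectic form $w$. The periods of $w$ form a lattice $\Lambda\subset\CC$. So there is a holomorphic principal $\CC/\Lambda$-bundle $p:X\to S$ with a holomorphic connection form $\theta$ such that $d\theta=p^*w$. The boundary map $\pi_2(S)\to\Lambda$ is onto, so $X$ is simply connected. The bundle $TX=\cO\oplus p^*TS$ inherits a metric with zero mean curvature and holonomy group $SU(2)$. By Theorem \ref{thm:simply},
$$\gr H^0(X,\Omega^{ch}_X)\cong\cW_+(\CC)\otimes\cA_1(\CC^2).$$
On the right, $Q_{(0)}$ vanishes in conformal weight zero, while $Q_{(0)}\theta=p^*w\neq0$. So no isomorphism between $H^0(X,\Omega^{ch}_X)$ and its associated graded algebra respects both the conformal weight and $Q_{(0)}$.

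\medskip
(4) \textsl{A trivial canonical bundle is not enough.} The twistor family of a K3 surface over $\mathbb P^1$ has relative canonical bundle $\cO(-2)$. Let $X$ be its pullback to a hyperelliptic curve of genus $3$; this is one of the manifolds of \cite{Fe}. Then $K_X$ is trivial, but every point of $X$ is a zero of a nonzero one-form pulled back from the curve. By Theorem \ref{thm:global}(2), at no point of $X$ is the image of $r_\varphi$ the algebra of invariants of a transitive pair.

\end{document}
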